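\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{^{(\gamma)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Incompressible Limit at Arbitrary Mach Number]
{Incompressible Limit of Multidimensional Steady Euler Flows at Arbitrary Mach Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
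A compactness framework is established for the steady Euler equations in any dimension as the adiabatic exponent $\gamma$ tends to infinity. It needs neither a bound on the Mach number nor a lower bound on the pressure, so that supersonic regions, shocks, and cavitation are allowed. The key observation is that a combination of the mass, momentum, and Bernoulli laws has a sign when it is paired with the velocity. This gives the strong convergence of both the velocity and the pressure. The homentropic limit solves the Euler equations with a maximal density constraint. It is incompressible if the Mach number grows subexponentially in $\gamma$, and this threshold is sharp. In two dimensions, the limit is justified for all uniformly bounded entropy solutions with compact vorticity, vacuum included. If the horizontal velocity is bounded below, the pressure and the flow direction converge with no condition on the vorticity. Examples show that both two-dimensional frameworks fail in higher dimensions.
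\end{abstract}

\maketitle

\section{Introduction}

This paper deals with steady polytropic gas flows in $\R^n$, $n\ge2$, as the adiabatic exponent $\gamma$ tends to infinity. Such flows are governed by the full Euler system
\begin{equation}\label{FE}
\begin{cases}
\Div(\rho u)=0,\\
\Div(\rho u\otimes u)+\nabla p=0,\\
\Div(\rho uB)=0,
\end{cases}
\end{equation}
or by the homentropic system
\begin{equation}\label{HE}
\begin{cases}
\Div(\rho u)=0,\\
\Div(\rho u\otimes u)+\nabla p=0,\qquad p=\rho^\gamma .
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density and $u\in\R^n$ is the velocity. In terms of the enthalpy $h\ge0$, the pressure, the Bernoulli function, and the Mach number are
\begin{equation}\label{defs}
p=\frac{\gamma-1}{\gamma}\rho h,\qquad B=\frac{|u|^2}{2}+h,\qquad M=\frac{|u|}{\sqrt{(\gamma-1)h}},
\end{equation}
with $M=0$ if $u=0$, and $M=\infty$ if $h=0$ and $u\neq0$. The homentropic case corresponds to $h=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}$.

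If the pressure stays away from zero, the formal limit is the incompressible system
\begin{equation}\label{IE}
\Div\bar u=0,\qquad \Div(\bar\rho\bar u)=0,\qquad \Div(\bar\rho\bar u\otimes\bar u)+\nabla\bar p=0,
\end{equation}
with $\bar\rho=1$ in the homentropic case. A bounded flow can also cavitate: where $\rho$ stays below $1$, the pressure $\rho^\gamma$ is exponentially small and the Mach number is exponentially large. The natural limit of \eqref{HE} is then the constrained Euler system
\begin{equation}\label{CE}
\begin{cases}
\Div(\bar\rho\bar u)=0,\qquad \Div(\bar\rho\bar u\otimes\bar u)+\nabla\bar p=0,\\
0\le\bar\rho\le1,\qquad \bar p\ge0,\qquad (1-\bar\rho)\bar p=0 .
\end{cases}
\end{equation}
It couples an incompressible phase with a pressureless one. The approximating flows are transonic and may contain strong shocks, and \eqref{CE} gives no ellipticity in the pressureless phase.

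The low Mach number limit for smooth unsteady flows goes back to Klainerman--Majda \cite{KM}. For viscous flows, the limit $\gamma\to\infty$ was treated by Lions--Masmoudi \cite{LM}, who obtained a two-phase model with the constraint in \eqref{CE}. The inviscid constrained model appears in Bouchut--Brenier--Cortes--Ripoll \cite{BBCR}; see Bianchini--Perrin \cite{BP} for a related singular limit in one space dimension. Compensated compactness was brought to steady flow by Morawetz \cite{Mor}, who treated planar irrotational transonic flow; see also \cite{CSW}. Compactness for subsonic-sonic flow, $M\le1$, was proved in \cite{CDSW} in the plane and in \cite{HWW,CHW} in any dimension.

The closest work is that of Chen--Huang--Wang--Xiang \cite{CHWX}. Their main theorem gives the a.e.\ convergence of the velocity and the weak convergence of the pressure, as $\gamma\to\infty$, for homentropic approximate solutions on a bounded domain under four conditions:

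\smallskip
(A.1) the Mach numbers are uniformly bounded;

(A.2) $|u\g|^2$ and $p\g$ are bounded in $L^1_\loc$;

(A.3) $\Div(\rho\g u\g)$ and $\curl u\g$ are precompact in $H^{-1}_\loc$;

(H) $\int\ln p\g\dd x=o(\gamma)$ (stated there in an equivalent form for the energy).

\smallskip\noindent
For \eqref{FE} they also assume that $S\g=\rho\g(p\g)^{-1/\gamma}$ converges a.e. The framework was applied in \cite{CHWX,CHWX2} to subsonic nozzle flows. Its proof rests on the a.e.\ convergence of the density, which (H) enforces. To our knowledge, no compactness result for this limit has been available for cavitating multidimensional flows.

In this paper, (A.1), (H), and the convergence of $S\g$ are all removed. We use instead the momentum and Bernoulli equations, together with the integrability that is natural for the energy flux. The results are as follows.

\begin{enumerate}
\item In any dimension and at any Mach number, the pressure converges strongly, and so does the velocity outside the vacuum, provided that either no vacuum forms or the Bernoulli functions converge (Theorem \ref{main}). Neither alternative prevents cavitation. The homentropic limit solves \eqref{CE}.
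\item In the class (A.2)--(A.3), the pair (A.1), (H) can be replaced by the single condition $\ln(1+M\g)=o(\gamma)$, which follows from either of them (Proposition \ref{mach}). Any exponential growth rate of $M\g$ allows a limit that is not incompressible.
\item For $n=2$, the proviso in (1) is unnecessary. Every uniformly bounded sequence of entropy solutions with compact vorticity has a subsequence whose fluxes converge to those of a weak solution of the limit equations (Theorems \ref{twoA} and \ref{entropy}).
\item For $n=2$ and $u_1\g\ge c>0$, the vorticity condition can be dropped. The pressure and the flow direction converge strongly, and the speed converges if $B\g$ does (Theorem \ref{twoB}).
\end{enumerate}

The main observation is the pointwise identity \eqref{key}. It shows that one combination of the div--curl relations is nonnegative when $\gamma=\infty$, at supersonic as well as subsonic states. A second identity, \eqref{key2}, plays the same role in the plane when the vorticity is not controlled. The idea of inserting the momentum equations into the div--curl lemma is due to \cite{Mor,CDSW}.

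One case is left open. For $n\ge3$, if $B\g$ is not known to converge, we apply the framework only to entropy solutions that are individually of class $BV$, with no uniform $BV$ bound. We do not know whether merely bounded entropy solutions away from vacuum are compact in that case.

The general framework is proved in \S2, and the two planar frameworks in \S3. They are applied to entropy solutions in \S4. The examples in \S5 show the role of the hypotheses.

\section{Compactness Framework for Approximate Steady Euler Flows at Arbitrary Mach Number}

Let $\Omega\subset\R^n$ be open, and let $\gamma\ge4$ tend to infinity along a sequence. Subsequences are not relabeled. Consider measurable functions $U\g=(\rho\g,u\g,h\g)$ on $\Omega$ with $\rho\g,h\g\ge0$. Define $p\g$, $B\g$, and $M\g$ by \eqref{defs}, and set
\[
m\g=\rho\g u\g,\qquad T\g=\rho\g u\g\otimes u\g+p\g I .
\]
No relation between $\rho\g$ and $h\g$ is imposed unless the sequence is called homentropic. The errors are defined by
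\begin{equation}\label{approx}
\Div m\g=e_1(\gamma),\qquad \Div T\g=e_2(\gamma),\qquad \Div\big(g(B\g)m\g\big)=e_g(\gamma).
\end{equation}

A sequence is called precompact in $W^{-1,1}_\loc$ if it is precompact in the dual of $W_0^{1,\infty}(D)$ for each ball $D\Subset\Omega$. This covers precompact sequences in $H^{-1}_\loc$, locally bounded sequences of Radon measures, and derivatives of functions that tend to zero in $L^1_\loc$. The conditions of the framework are:

\medskip
(B.1) $\rho\g$, $B\g$, and $\rho\g B\g$ are bounded in $L^{3/2}_\loc$;

\smallskip
(B.2) $e_1(\gamma)$, $e_2(\gamma)$, and $e_g(\gamma)$ for each $g\in C_c^\infty(\R)$ are precompact in $W^{-1,1}_\loc$;

\smallskip
(B.3) $\curl u\g$ is precompact in $W^{-1,1}_\loc$;

\medskip\noindent
together with one of the following alternatives:

\medskip
(N.1) $\displaystyle\lim_{\delta\to0}\limsup_{\gamma\to\infty}\big|K\cap\{\rho\g<\delta\}\big|=0$ for each compact $K\subset\Omega$;

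\smallskip
(N.2) $B\g$ converges a.e.\ to a function $\bar B$.

\begin{remark}
By (B.1), $u\g$ is bounded in $L^3_\loc$, while $m\g$, $p\g$, and $T\g$ are bounded in $L^{3/2}_\loc$. For exact solutions, (B.2) is verified in \S4. Under (N.2), the condition on $e_g(\gamma)$ is not used.
\end{remark}

\begin{remark}
Condition (N.2) holds for flows with a fixed constant Bernoulli function, whatever shocks they contain. It also holds, along a subsequence, for uniformly bounded Lipschitz solutions of \eqref{HE} with $\rho\g>0$ whose vorticity is bounded in $L^1_\loc$. Indeed, such solutions satisfy $\partial_iB=\sum_ju_j(\partial_iu_j-\partial_ju_i)$.
\end{remark}

\begin{theorem}[Compactness at arbitrary Mach number]\label{main}
Let $n\ge2$, and let $U\g$ satisfy {\rm(B.1)--(B.3)} and either {\rm(N.1)} or {\rm(N.2)}. Then, along a subsequence, $\rho\g\rightharpoonup\bar\rho$ in $L^{3/2}_\loc$, $u\g\rightharpoonup\bar u$ in $L^3_\loc$, and
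\begin{align}
&p\g\to\bar p,\qquad \rho\g(u\g-\bar u)\to0 &&\text{strongly in }L^1_\loc,\label{strong}\\
&m\g\rightharpoonup\bar\rho\bar u,\qquad T\g\rightharpoonup\bar\rho\bar u\otimes\bar u+\bar pI&&\text{weakly in }L^{3/2}_\loc.\label{weak}
\end{align}
Under {\rm(N.1)}, $u\g\to\bar u$ a.e.\ in $\Omega$. Under {\rm(N.2)}, $(\rho\g,u\g)\to(\bar\rho,\bar u)$ a.e.\ in $\{\bar p>0\}$.
\end{theorem}

We first record a form of the div--curl lemma of Murat \cite{Murat} and Tartar \cite{Tartar}. For the properties of Young measures used below, see \cite{Ball}.

\begin{lemma}\label{dc}
Let $1<q<\infty$ and $\frac1q+\frac1{q'}=1$. Suppose that $v_k$ is bounded in $L^{q'}_\loc$, that $w_k$ is bounded in $L^q_\loc$, and that $\Div v_k$ and $\curl w_k$ are precompact in $W^{-1,1}_\loc$. If $(v_k,w_k)$ generates the Young measure $\mu_x$, then
\[
\la\mu_x,v\cdot w\ra=\la\mu_x,v\ra\cdot\la\mu_x,w\ra\qquad\text{for a.e. }x .
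\]
\end{lemma}

\noindent\textbf{Proof}.
Conti--Dolzmann--M\"uller \cite{CDM} proved the following on a ball $D$: if $v_k\rightharpoonup\bar v$ in $L^{q'}$, $w_k\rightharpoonup\bar w$ in $L^q$, $\Div v_k\to\Div\bar v$ and $\curl w_k\to\curl\bar w$ in $W^{-1,1}$, and $v_k\cdot w_k$ is equi-integrable, then $v_k\cdot w_k\rightharpoonup\bar v\cdot\bar w$ in $L^1$.

We reduce to this case by the truncation in their proof. Along a subsequence, the biting lemma gives sets $E_k$ with $|E_k|\to0$ such that $(|v_k|^{q'}+|w_k|^q)\one_{D\setminus E_k}$ is equi-integrable. Replace $v_k$ and $w_k$ by zero on $E_k$. By the H\"older inequality, the change tends to zero in $L^1(D)$, so the hypotheses and the Young measure are preserved. The new products are equi-integrable. Their weak limit therefore equals both sides of the asserted identity. \qed

\medskip
Under (B.1), a subsequence of $U\g$ generates a Young measure $\nu=\nu_x$, whose mean values we denote by $\la\cdot\ra$. On the state space of the variables $(\rho,u,h)$ we write
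\[
p=\rho h,\qquad B=\tfrac12|u|^2+h,\qquad m=\rho u,\qquad T=\rho u\otimes u+pI,
\]
and we put $\bar\rho=\la\rho\ra$, $\bar u=\la u\ra$, $\bar p=\la p\ra$, $\bar m=\la m\ra$, $\bar T=\la T\ra$. Since $p\g-\rho\g h\g\to0$ in $L^{3/2}_\loc$, we may replace $T\g$ by $T(U\g)$ in (B.2), and the barred quantities are the weak limits of the corresponding sequences.

For a homentropic sequence we also have
\begin{equation}\label{constraint}
\rho\le1,\qquad (1-\rho)h=0\qquad \nu\text{-a.e.}
\end{equation}
Indeed, $h\g\ge(1+\eps)^{\gamma-1}$ on $\{\rho\g\ge1+\eps\}$, so the measure of this set tends to zero locally. On $\{\rho\g\le1-\eps\}$ we have $h\g\le2(1-\eps)^{\gamma-1}\to0$.

\begin{lemma}\label{support}
Assume {\rm(B.1)--(B.3)}. For a.e.\ $x$, with $a=\bar u(x)$, $\nu_x$-almost every state with $\rho>0$ satisfies one of the following:
\begin{equation}\label{alt}
{\rm(I)}\ \ u=a,\ \ 2B\ge|a|^2;\qquad\quad
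{\rm(II)}\ \ h=0,\ \ u\cdot(u-a)=0,\ \ 2B<|a|^2 .
\end{equation}
If $\nu_x(\{\rho=0\})=0$, then $u=a$ holds $\nu_x$-a.e.
\end{lemma}

\noindent\textbf{Proof}. The argument has three steps. Put $w=u-a$.

\smallskip
1. Apply Lemma \ref{dc} with $q=3$, pairing $u\g$ with $m\g$, with $g(B\g)m\g$, and with the rows of $T\g$. Let $g$ run through a countable subset of $C_c^\infty(\R)$ that is dense in $C_0(\R)$. For a.e.\ $x$ we obtain
\begin{equation}\label{comm}
\la m\cdot w\ra=0,\qquad \la g(B)\,m\cdot w\ra=0,\qquad \la Tw\ra=0 .
\end{equation}
Under (N.2), the second relation follows from the first, because $B=\bar B(x)$ holds $\nu$-a.e.

The second relation says that the finite measures $(m\cdot w)^+\nu$ and $(m\cdot w)^-\nu$ have the same image under $B$. Hence
\[
\la g(B)(m\cdot w)^+\ra=\la g(B)(m\cdot w)^-\ra\qquad\text{for every Borel function }g\ge0 .
\]
We choose
\[
g_a(B)=\min\big\{2B,\ B+\tfrac12|a|^2\big\}.
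\]
Since $(m\cdot w)^-\le\frac14\rho|a|^2$ and $\la\rho B\ra<\infty$, both sides are finite. Therefore
\begin{equation}\label{meanF}
\la F\ra=0,\qquad\text{where}\quad F=g_a(B)\,m\cdot w-a\cdot Tw .
\end{equation}

\smallskip
2. Set $d=\frac12|w|^2$, $t=\frac12|a|^2-B$, and $s=u\cdot w$. We claim that
\begin{equation}\label{key}
F=\rho\big[(d-t^+)(d-t)+h(d+t^+)\big].
\end{equation}
Expanding $|u-a|^2$ and using $g_a(B)=B+\frac12|a|^2-t^+$, we find
\[
g_a(B)-a\cdot u=h+d-t^+,\qquad a\cdot w=s-2d,\qquad s=d-t-h .
\]
Since $a\cdot Tw=\rho(a\cdot u)s+\rho h\,a\cdot w$, it follows that
\[
F=\rho\big[(h+d-t^+)s-h(s-2d)\big]=\rho\big[(d-t^+)(d-t-h)+2hd\big],
\]
which is \eqref{key}.

\smallskip
3. If $t\le0$, the bracket in \eqref{key} equals $d(d+|t|+h)$, and it vanishes only for $u=a$. If $t>0$, it equals $(d-t)^2+h(d+t)$, and it vanishes only for $h=0$ and $d=t$, in which case $s=0$. Thus $F\ge0$, and \eqref{meanF} gives \eqref{alt}.

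In both alternatives $s=0$. So if $\nu(\{\rho=0\})=0$, then $\la|w|^2\ra=\la s\ra-a\cdot\la w\ra=0$. \qed

\begin{remark}
For finite $\gamma$, the relation $p=\frac{\gamma-1}\gamma\rho h$ adds the term $\gamma^{-1}\rho h\,a\cdot w$ to the right side of \eqref{key}. This term has no sign, so the argument is specific to the limit $\gamma\to\infty$.
\end{remark}

\noindent\textbf{Proof of Theorem \ref{main}}. We treat the velocity, then the pressure, and then the modes of convergence.

\smallskip
1. Under (N.1), $\nu_x(\{\rho=0\})=0$ for a.e.\ $x$, so $u=a$ holds $\nu$-a.e.\ by Lemma \ref{support}. Under (N.2), the Jensen inequality gives $|a|^2\le\la|u|^2\ra\le2\bar B$, which excludes (II). In both cases
\begin{equation}\label{dirac}
\rho(u-a)=0,\qquad T=a\otimes m+pI\qquad\nu\text{-a.e.}
\end{equation}

\smallskip
2. For the pressure we use the test functions of P.-L. Lions' effective flux argument \cite{Lions}. Fix a ball $D\Subset\Omega$ and set
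\[
H\g=\nabla^2\Delta^{-1}\big(\one_D\arctan(\rho\g h\g)\big).
\]
The rows of $H\g$ are gradients, and they are bounded in $L^3$ by the Calder\'on--Zygmund inequality. Along a subsequence, $(U\g,H\g)$ generates a Young measure on $D$. Its first marginal is $\nu$, and $\tr H=\arctan p$ on its support. For the rows $T_i$ and $H_i$, Lemma \ref{dc} gives
\[
\la T_i\cdot H_i\ra=\la T_i\ra\cdot\la H_i\ra,\qquad \la m\cdot H_i\ra=\la m\ra\cdot\la H_i\ra .
\]
Subtract $a_i$ times the second relation from the first, sum over $i$, and use \eqref{dirac}. The result is $\la p\tr H\ra=\bar p\,\la\tr H\ra$, that is,
\[
\big\la(p-\bar p)(\arctan p-\arctan\bar p)\big\ra=0 .
\]
Hence $p=\bar p$ holds $\nu$-a.e.

\smallskip
3. The functions $|p\g-\bar p|$ and $\rho\g|u\g-\bar u|$ are locally equi-integrable by (B.1) and the H\"older inequality. Their weak limits $\la|p-\bar p|\ra$ and $\la\rho|u-a|\ra$ vanish, which proves \eqref{strong}. Averaging \eqref{dirac} gives \eqref{weak}.

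Under (N.1), Step 1 gives $u\g\to\bar u$ locally in measure. Under (N.2), at a point where $\bar p>0$ we have $\rho h=\bar p>0$ $\nu$-a.e. Then $u=a$, $h=\bar B-\frac12|a|^2$, and $\rho=\bar p/h$, so $\nu$ is a Dirac mass. A further subsequence converges a.e. \qed

\medskip
We next give the condition that separates incompressible limits from cavitating ones:

\medskip
(M) $\gamma^{-1}\ln(1+M\g)\to0$ locally in measure.

\medskip\noindent
Write $\sigma\g=(p\g)^{1/\gamma}$. The following statement uses only the bounds (A.2), and no information on $e_2(\gamma)$ or $e_g(\gamma)$.

\begin{proposition}[Subexponential Mach numbers]\label{mach}
Let $\rho\g=S\g\sigma\g$ and $h\g=\frac{\gamma}{\gamma-1}(\sigma\g)^{\gamma-1}/S\g$, where $0<S\g\le C$ and $S\g\to\bar S$ a.e.; the homentropic case is $S\g\equiv1$. Assume {\rm(A.2)} and {\rm(M)}, and let $e_1(\gamma)$ and $\curl u\g$ be precompact in $W^{-1,1}_\loc$. Then, along a subsequence, $u\g\to\bar u$ a.e.\ in $\{\bar S>0\}$ and $m\g\to\bar S\bar u$ in $L^1_\loc$.
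\end{proposition}

\noindent\textbf{Proof}.
Since $p\g$ is bounded in $L^1_\loc$, $(\sigma\g-1)^+\to0$ locally in measure and $\sigma\g$ is bounded in $L^4_\loc$. On $\{\sigma\g\le1-\eps\}$ we have
\begin{equation}\label{small}
S\g|u\g|^2\le\gamma(M\g)^2(1-\eps)^{\gamma-1},
\end{equation}
and the right side tends to zero locally in measure by (M). As $u\g$ is bounded in $L^2_\loc$ and $\eps$ is arbitrary,
\[
m\g-\bar Su\g=S\g(\sigma\g-1)u\g+(S\g-\bar S)u\g\to0
\]
locally in measure. This difference is bounded in $L^{4/3}_\loc$, so it tends to zero in $L^1_\loc$. Thus $\Div(\bar Su\g)$ is precompact in $W^{-1,1}_\loc$. Lemma \ref{dc} with $q=2$ gives $\bar S\la|u-\bar u|^2\ra=0$ for the Young measure of $u\g$, and the assertions follow. \qed

\begin{remark}
Clearly (A.1) implies (M). So does (H), on a bounded domain where $p\g$ is bounded in $L^1$. Indeed, $\int|\ln p\g|=2\int\ln^+p\g-\int\ln p\g=o(\gamma)$, and
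\[
\ln^+M\g\le\ln^+|u\g|+\tfrac12|\ln p\g|+C.
\]
Thus either (A.1) or (H) can be deleted from the main theorem of \cite{CHWX}. The same is true for the convergence of the velocity in their full Euler theorem when $S\g$ is uniformly bounded.
\end{remark}

We can now identify the limit equations.

\begin{proposition}[Limit of homentropic flows]\label{limH}
Let a homentropic sequence satisfy the hypotheses of Theorem \ref{main}, and let $e_1(\gamma),e_2(\gamma)\to0$ in distributions. Then $(\bar\rho,\bar u,\bar p)$ is a weak solution of \eqref{CE}. If {\rm(M)} holds, then $(1,\bar u,\bar p)$ is a weak solution of \eqref{IE}.
\end{proposition}

\noindent\textbf{Proof}.
The two equations follow from \eqref{weak}, and $\bar\rho\le1$ follows from \eqref{constraint}. If $\bar p>0$, then $h>0$ $\nu$-a.e.\ because $p=\bar p$, and \eqref{constraint} gives $\bar\rho=1$. Under (M), Proposition \ref{mach} gives $\bar\rho\bar u=\bar u$. \qed

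\begin{proposition}[Limit of full Euler flows]\label{limF}
Assume {\rm(B.1)--(B.3)} and {\rm(N.1)}, and let $e_1(\gamma)$, $e_2(\gamma)$, and $\Div(\sigma\g u\g)$ tend to zero in distributions. Then, along a subsequence, $\sigma\g\rightharpoonup\bar\sigma$ in $L^2_\loc$, and
\[
\begin{cases}
\Div(\bar\sigma\bar u)=0,\qquad\Div(\bar\rho\bar u)=0,\qquad\Div(\bar\rho\bar u\otimes\bar u)+\nabla\bar p=0,\\
0\le\bar\sigma\le1,\qquad(1-\bar\sigma)\bar p=0 .
\end{cases}
\]
If {\rm(M)} holds, then $(\bar\rho,\bar u,\bar p)$ is a weak solution of \eqref{IE}.
\end{proposition}

\noindent\textbf{Proof}.
We have $(\sigma\g-1)^+\to0$ locally in measure, and \eqref{strong} gives $\sigma\g\to1$ in measure on $\{\bar p>0\}$. Since $u\g\to\bar u$ in $L^2_\loc$, we have $\sigma\g u\g\rightharpoonup\bar\sigma\bar u$. The other equations follow from \eqref{weak}.

On $\{\sigma\g\le1-\eps,\ M\g<\infty\}$ we have $\rho\g|u\g|^2\le\gamma(M\g)^2(1-\eps)^\gamma$. Hence (M) and (N.1) imply $(1-\sigma\g)u\g\to0$ locally in measure, so that $\bar\sigma\bar u=\bar u$. \qed

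\begin{remark}
For smooth solutions of \eqref{FE} with positive density and pressure, $\Div(\sigma\g u\g)=0$. If only the entropy inequality $\Div(\sigma\g u\g)\ge0$ is known, the same proof gives $\Div(\bar\sigma\bar u)\ge0$. No convergence of $S\g$ is assumed in either case.
\end{remark}

\section{Compactness Frameworks for Two-Dimensional Steady Euler Flows}

In this section $n=2$, and (B.1) is strengthened to

\medskip
(B.1$'$) $\rho\g$ and $B\g$ are bounded in $L^\infty_\loc$.

\medskip
In the plane, a rotation by $\pi/2$ turns the divergence into the curl. Hence Lemma \ref{dc} gives $\la v\wedge v'\ra=\la v\ra\wedge\la v'\ra$, where $v\wedge v'=v_1v_2'-v_2v_1'$, for any two of the fields in \eqref{approx}. Let $T^*=(\tr T)I-T$. Then
\[
T^*v=(v\wedge T_2,\ T_1\wedge v),\qquad T^*m=pm,\qquad TT^*=(\det T)I,\qquad \det T=p(p+\rho|u|^2).
\]
Under (B.1$'$) and (B.2) we therefore have, for a.e.\ $x$,
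\begin{equation}\label{planar}
\la\det T\ra=\det\bar T,\qquad \la g(B)\,pm\ra=\bar T^*\la g(B)m\ra,\qquad \la g(B)m\ra\wedge\bar m=0 .
\end{equation}
As in the proof of Lemma \ref{support}, these relations extend from a countable dense family to all bounded Borel functions $g$.

The first result removes the alternatives (N.1) and (N.2).

\begin{theorem}[Planar flows with vacuum]\label{twoA}
Let $n=2$, and assume {\rm(B.1$'$)}, {\rm(B.2)}, and {\rm(B.3)}. Then there are locally bounded functions $\rho_*$ and $u_*$, with $0\le\rho_*\le\bar\rho$, such that along a subsequence $p\g\to\bar p$ and $|m\g|(u\g-u_*)\to0$ in $L^1_\loc$, and
\begin{equation}\label{weak2}
m\g\overset{*}{\rightharpoonup}\rho_*u_*,\qquad T\g\overset{*}{\rightharpoonup}\rho_*u_*\otimes u_*+\bar pI\qquad\text{in }L^\infty_\loc .
\end{equation}
On $\{\bar p>0\}$ we have $\rho_*=\bar\rho$ and $u\g\to u_*$ a.e.
\end{theorem}

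\noindent\textbf{Proof}.
Fix $x$, put $a=\bar u(x)$, and let $g$ be the indicator function of $\{2B\le|a|^2\}$. By \eqref{alt}, $\nu$-almost every state with $g(B)\rho>0$ has $p=0$ and $a\cdot u=|u|^2$. So \eqref{planar} gives
\[
\bar T^*\la g(B)m\ra=0,\qquad a\cdot\la g(B)m\ra=\la g(B)\rho|u|^2\ra .
\]

\smallskip
1. Suppose that $\la g(B)\rho|u|^2\ra>0$. Then $\bar T^*$ is singular, and so is $\bar T$. Thus $\la p+\rho(u\cdot\xi)^2\ra=0$ for some unit vector $\xi$. It follows that $p=0$ $\nu$-a.e., and that $u$ is parallel to $e=\xi^\perp$ when $\rho>0$. Since $u\cdot(u-a)=0$ at these states, either $u=0$ or $u=(a\cdot e)e$.

\smallskip
2. Suppose that $\la g(B)\rho|u|^2\ra=0$. Then, by \eqref{alt}, $\nu$-almost every state has $m=0$ or $u=a$. Hence $T=a\otimes m+pI$ with $m$ parallel to $a$, and
\[
\det T=p^2+p\,a\cdot m,\qquad\det\bar T=\bar p^2+\bar p\,a\cdot\bar m,\qquad\bar T^*\bar m=\bar p\,\bar m .
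\]
By \eqref{planar}, $\la pm\ra=\bar p\,\bar m$, and then $\la p^2\ra=\bar p^2$.

\smallskip
3. In both cases $p=\bar p$ $\nu$-a.e., and $u$ takes a single value on $\{m\ne0\}$. Define $u_*=\la|m|u\ra/\la|m|\ra$, with $u_*=0$ if $\la|m|\ra=0$, and put $\rho_*=\la\rho\one_{\{u=u_*\}}\ra$. This gives \eqref{weak2} and the strong convergences. If $\bar p>0$, then $\rho>0$ $\nu$-a.e., so $u=a$ $\nu$-a.e.\ by Lemma \ref{support}. Then $u_*=a$ and $\rho_*=\bar\rho$. \qed

\medskip
The second result replaces the vorticity condition by a condition on the direction of the flow:

\medskip
(D) for each compact $K\subset\Omega$ there is $c>0$ such that $u_1\g\ge c$ a.e.\ in $K$ for all $\gamma$.

\medskip\noindent
For smooth subsonic flows, the pressure and the flow angle satisfy elliptic equations, which were exploited in \cite{CHWX2}. Here neither smoothness nor subsonicity is available.

\begin{theorem}[Planar flows without a vorticity condition]\label{twoB}
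Let $n=2$, and let a homentropic sequence satisfy {\rm(B.1$'$)}, {\rm(B.2)}, and {\rm(D)}. Then there is a unit vector field $\bar e$ such that, along a subsequence,
\[
p\g\to\bar p,\qquad\rho\g\Big(\frac{u\g}{|u\g|}-\bar e\Big)\to0\qquad\text{in }L^1_\loc .
\]
If in addition $\rho\g(B\g-\bar B)\to0$ in $L^1_\loc$ for a locally bounded function $\bar B$, then $\rho\g(u\g-u_*)\to0$ in $L^1_\loc$ with $u_*=\sqrt{2(\bar B-\bar p)^+}\,\bar e$, and \eqref{weak2} holds with $\rho_*=\bar\rho$.
\end{theorem}

\noindent\textbf{Proof}.
Fix $x$. The measure $\nu$ has compact support in $\{u_1\ge c\}$. By \eqref{constraint},
\begin{equation}\label{rp}
\rho p=p,\qquad hm=pm,\qquad p\le h\qquad\nu\text{-a.e.}
\end{equation}
We show in four steps that $p$ is $\nu$-a.e.\ constant, and that $u/|u|$ is $\nu$-a.e.\ constant on $\{\rho>0\}$.

\smallskip
1. If $\bar m_1=0$, then $\rho=p=0$ $\nu$-a.e., and there is nothing to prove. Let $\bar m_1>0$, and set $z=\bar T^*\bar m/\bar m_1$. The third relation in \eqref{planar} gives $\la g(B)m\ra=\la g(B)m_1\ra\,\bar m/\bar m_1$. The second one then becomes
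\begin{equation}\label{z1}
\big\la g(B)(pm-m_1z)\big\ra=0\qquad\text{for all bounded Borel }g .
\end{equation}
Since $\bar Tz=(\det\bar T)\,\bar m/\bar m_1$, the first relation gives
\begin{equation}\label{z2}
\la\det T-z\cdot T_1\ra=0 .
\end{equation}

Put $p_*=z_1=\la pm_1\ra/\bar m_1$. If $p_*=0$, then $p=0$ $\nu$-a.e., so $\det\bar T=0$. As in Step 1 of the preceding proof, all the velocities with $\rho>0$ are parallel. They have the same direction because $u_1>0$. We may thus assume that $p_*>0$.

\smallskip
2. On $\{B<p_*+\frac12c^2\}$ we have $p\le h\le B-\frac12c^2<p_*$. Take for $g$ the indicator function of this set. The first component of \eqref{z1} shows that $m_1=0$, and hence $\rho=0$, $\nu$-a.e.\ on it. Define
\[
b=b(B)=\sqrt{\max\{2(B-p_*),\,c^2\}}\ \frac z{|z|}.
\]
Then $b_1\ge cp_*/|z|>0$ and $p_*b/b_1=z$. At $\nu$-almost every state with $\rho>0$ we have $\frac12|b|^2=B-p_*$, so that
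\begin{equation}\label{twoforms}
\tfrac12|u-b|^2=|u|^2+h-p_*-b\cdot u=|b|^2+p_*-h-b\cdot u .
\end{equation}

\smallskip
3. Multiply the first expression in \eqref{twoforms} by $\rho p$ and the second by $p_*m_1/b_1$. Using \eqref{rp}, we get
\begin{align*}
\tfrac12\rho p\,|u-b|^2&=\det T-p_*p-b\cdot pm,\\
\tfrac12\frac{p_*m_1}{b_1}|u-b|^2&=m_1\,b\cdot z+\frac{p_*}{b_1}(p_*-p)m_1-m_1\,z\cdot u .
\end{align*}
Since $z\cdot T_1=m_1\,z\cdot u+p_*p$, the sum of these two identities is
\begin{equation}\label{key2}
\tfrac12\rho|u-b|^2\Big(p+\frac{p_*u_1}{b_1}\Big)
=\det T-z\cdot T_1-\Big(b+\frac{p_*}{b_1}(1,0)\Big)\cdot(pm-m_1z).
\end{equation}
Both sides vanish when $\rho=0$, so \eqref{key2} holds $\nu$-a.e. The coefficient of $pm-m_1z$ is a bounded function of $B$ alone on the support of $\nu$. By \eqref{z1} and \eqref{z2}, the right side has mean zero. The last factor on the left is positive. Hence $u=b(B)$ $\nu$-a.e.\ on $\{\rho>0\}$.

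\smallskip
4. At these states $u/|u|=z/|z|$ and $h=B-\frac12|b|^2=p_*>0$, so $\rho=1$ and $p=p_*$. Thus $\bar p=p_*\,\nu(\{\rho>0\})$. On the other hand, $\bar T-\bar pI$ is a multiple of $z\otimes z$ and $\bar m$ is parallel to $z$. Therefore $\bar T^*\bar m=\bar p\,\bar m$, which gives $p_*=z_1=\bar p$. So $\nu(\{\rho>0\})=1$ and $p=\bar p$ $\nu$-a.e.

\smallskip
This proves the first assertion, with $\bar e=\bar m/|\bar m|$ where $\bar m\ne0$ and $\bar e=(1,0)$ elsewhere. In all cases $h=\bar p$ $\nu$-a.e.\ on $\{\rho>0\}$. Under the additional hypothesis we also have $B=\bar B$ there, and hence $u=u_*$. \qed

\section{Incompressible Limit for Entropy Solutions}

A locally bounded function $(\rho,u,h)$ is called an \emph{entropy solution} of \eqref{HE} if it is homentropic, solves \eqref{HE} in distributions, and satisfies $\Div(\rho uB)\le0$. It is called an entropy solution of \eqref{FE} if it solves \eqref{FE} in distributions and satisfies $\Div(p^{1/\gamma}u)\ge0$. To verify (B.2) we need a chain rule.

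\begin{lemma}\label{chain}
Let $m$ and $X$ be locally bounded, let $\Div m=0$, and let $\Div(Xm)$ be a Radon measure. Suppose that $n=2$, or that $m,X\in BV_\loc$. Then, for each $g\in C_c^\infty(\R)$, $\Div(g(X)m)$ is a Radon measure, and
\[
|\Div(g(X)m)|\le\|g'\|_{L^\infty}\,|\Div(Xm)| .
\]
\end{lemma}

\noindent\textbf{Proof}.
In the $BV$ case, let $J$ be the jump set of $(m,X)$, with normal $\mathbf n$. Denote approximate limits by a tilde and the diffuse part of the derivative by $D^d$. The equation $\Div m=0$ gives $\tr D^dm=0$, and $m^+\cdot\mathbf n=m^-\cdot\mathbf n=:j$ on $J$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP},
\[
\Div(g(X)m)=g'(\tilde X)\,\tilde m\cdot D^dX+j\,\big(g(X^+)-g(X^-)\big)\mathcal H^{n-1}|_J .
\]
The two terms are mutually singular. Comparison with the same formula for $g(X)=X$ gives the estimate.

For $n=2$ we use the chain rule of Bianchini--Gusev \cite{BG}, in the following special case. Let $m$ be bounded, compactly supported, and divergence-free in $\R^2$. Let $X$ be bounded, and let $\mu=\Div(Xm)$ be a finite measure. Then there are bounded Borel functions $X^\pm$ such that $\Div(g(X)m)=f\mu$, where $f=\frac{g(X^+)-g(X^-)}{X^+-X^-}$ if $X^+\ne X^-$, and $f=g'(X^+)$ otherwise.

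To localize, write $m=\nabla^\perp\psi$ on a disc $D\Subset\Omega$. Take $\eta,\eta'\in C_c^\infty(D)$ with $\eta=1$ near the support of $\eta'$. The theorem applies to $\nabla^\perp(\eta\psi)$ and $\eta'X$, and it gives the estimate on any open set where $\eta'=1$. \qed

\begin{theorem}[Limit of entropy solutions]\label{entropy}
Let $U\g$ be entropy solutions, all of \eqref{HE} or all of \eqref{FE}, that satisfy {\rm(B.1$'$)}. Assume one of the following:
\begin{enumerate}
\item[(i)] $n\ge2$, and {\rm(B.3)} and {\rm(N.2)} hold;
\item[(ii)] $n\ge2$, {\rm(B.3)} and {\rm(N.1)} hold, and $m\g,B\g\in BV_\loc$ for each $\gamma$;
\item[(iii)] $n=2$, and {\rm(B.3)} holds;
\item[(iv)] $n=2$, {\rm(D)} holds, and $\rho\g(B\g-\bar B)\to0$ in $L^1_\loc$ with $\bar B\in L^\infty_\loc$. For \eqref{FE}, also $\rho\g(S\g-\bar S)\to0$ in $L^1_\loc$, where $S\g=\rho\g/\sigma\g$ and $\bar S$ are locally uniformly bounded above and away from zero.
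\end{enumerate}
Then, along a subsequence, $p\g\to\bar p$ in $L^1_\loc$, and \eqref{weak2} holds for some locally bounded $\rho_*$ and $u_*$. Moreover, $u\g\to u_*$ a.e.\ in $\{\bar p>0\}$, and
\begin{equation}\label{limit}
\Div(\rho_*u_*)=0,\quad\Div(\rho_*u_*\otimes u_*)+\nabla\bar p=0,\quad
\Div\big((\tfrac12\rho_*|u_*|^2+\bar p)u_*\big)\le0,
\end{equation}
with equality in the last relation for \eqref{FE}. For \eqref{HE}, $(\rho_*,u_*,\bar p)$ solves \eqref{CE}.

In cases {\rm(i)}, {\rm(ii)}, and {\rm(iv)}, $\rho_*=\bar\rho$ and $\rho\g(u\g-u_*)\to0$ in $L^1_\loc$. If the convergence of $B\g$ and $S\g$ is omitted from {\rm(iv)}, the pressure and the flow direction still converge as in Theorem \ref{twoB}.
\end{theorem}

\noindent\textbf{Proof}. There are three steps.

\smallskip
1. We have $e_1(\gamma)=0$ and $e_2(\gamma)=0$. The distribution $\Div(B\g m\g)$ has a sign, so it is a Radon measure. For a cutoff function $\eta\ge0$ equal to $1$ on a compact set $K$,
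\[
|\Div(B\g m\g)|(K)\le\Big|\int B\g m\g\cdot\nabla\eta\dd x\Big|\le C_K .
\]
In cases (ii)--(iv), Lemma \ref{chain} shows that the measures $e_g(\gamma)$ are locally uniformly bounded. Hence (B.2) holds. In case (i), no condition on $e_g(\gamma)$ is needed. The asserted convergences now follow from Theorem \ref{main} in cases (i)--(ii), from Theorem \ref{twoA} in case (iii), and from Theorem \ref{twoB} in case (iv) for \eqref{HE}.

\smallskip
2. In case (iv) for \eqref{FE}, we use the substitution principle of Munk--Prim \cite{MP}. Omitting the superscripts, put
\[
(\hat\rho,\hat u,\hat h)=(\sigma,\ \sqrt S\,u,\ Sh).
\]
This sequence is homentropic and satisfies (B.1$'$) and (D). Moreover,
\[
\hat p=p,\qquad\hat T=T,\qquad\hat m=S^{-1/2}m,\qquad\hat B=SB .
\]

Let $\mathcal X$ be the linear space of locally uniformly bounded sequences $X\g$ for which the distributions $\Div(X\g m\g)$ are locally uniformly bounded measures. By Lemma \ref{chain}, $\mathcal X$ is closed under composition with smooth functions. It is therefore closed under products, since $2XY=(X+Y)^2-X^2-Y^2$. It contains $B$. It also contains $1/S$, because $\Div(m/S)=\Div(\sigma u)\ge0$. Hence it contains $S^{-1/2}$ and $S^{-1/2}g(SB)$, so the new sequence satisfies (B.2).

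Theorem \ref{twoB} now gives the convergence of the pressure and the direction. If $B$ and $S$ converge as in (iv), then $\hat\rho(\hat B-\bar S\bar B)\to0$, so $\hat\rho(\hat u-\hat u_*)\to0$ in $L^1_\loc$ for some $\hat u_*$. It follows that $\rho(u-u_*)\to0$ in $L^1_\loc$ with $u_*=\hat u_*/\sqrt{\bar S}$, and this implies \eqref{weak2} with $\rho_*=\bar\rho$.

\smallskip
3. In all cases, $p=\bar p$ and $|m|(u-u_*)=0$ $\nu$-a.e. If $\bar p>0$, then $\rho>0$ and $u=u_*$ $\nu$-a.e., which gives the a.e.\ convergence on $\{\bar p>0\}$ along a subsequence. Hence
\[
\la Bm\ra=\big\la\tfrac12|u|^2m+pu\big\ra=(\tfrac12\rho_*|u_*|^2+\bar p)u_* ,
\]
and \eqref{limit} follows by weak convergence. For \eqref{HE}, \eqref{constraint} gives $\rho_*\le\bar\rho\le1$, and $\rho_*=\bar\rho=1$ on $\{\bar p>0\}$. \qed

\begin{remark}
Suppose that the bounds hold up to $\partial\Omega$, and that the slip condition holds in the form $\int_\Omega m\g\cdot\nabla\varphi\dd x=0$ for all $\varphi\in C_c^\infty(\R^n)$. By weak convergence, $\rho_*u_*$ satisfies the same condition.
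\end{remark}

\begin{remark}[Nozzles with rough upstream data]
In the planar nozzle flows of \cite{CHWX}, $B\g=\mathbb B\g(\psi\g)$, where $\psi\g$ is the stream function, $\nabla\psi\g=(-m_2\g,m_1\g)$, and $\mathbb B\g$ is determined upstream. There the vorticity is estimated through the derivatives of the upstream data. Under (D), case (iv) needs only that the functions $\mathbb B\g$ be uniformly bounded and converge in $L^1_\loc(\R)$ to a bounded Borel function $\mathbb B$, and likewise for $S\g$.

To see this, let $\psi\g\to\bar\psi$ uniformly on a rectangle $Q\Subset\Omega$, with values in a bounded interval $\Lambda$. Integration in $x_2$ gives $\int_Qm_1\g|f(\psi\g)|\dd x\le C\|f\|_{L^1(\Lambda)}$ for every bounded Borel function $f$, and the same holds for $(\bar m_1,\bar\psi)$. For continuous $f$, the triangle inequality then yields
\[
\limsup_{\gamma\to\infty}\int_Qm_1\g\big|B\g-\mathbb B(\bar\psi)\big|\dd x\le2C\|\mathbb B-f\|_{L^1(\Lambda)} .
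\]
The right side can be made arbitrarily small, and $m_1\g\ge c\rho\g$.
\end{remark}

\section{Examples on the Sharpness of the Frameworks}

\begin{example}[Condition (M) is sharp]
Fix $\theta\in(0,1)$, and let $j>0$ satisfy $j^2=\theta(1-\theta^\gamma)/(1-\theta)$. With $\mathbf e_i$ the coordinate vectors, set
\[
(\rho\g,u\g)=(\theta,\ j\theta^{-1}\mathbf e_1)\ \text{ for }x_1<0,\qquad(\rho\g,u\g)=(1,\ j\mathbf e_1)\ \text{ for }x_1>0 .
\]
Since $j^2/\theta+\theta^\gamma=j^2+1$, this is a weak solution of \eqref{HE}. The decrease of $B\g$ across the shock tends to $(1-\theta)/(2\theta)>0$, so it is an entropy solution for large $\gamma$. It is bounded, irrotational, and away from vacuum, so Theorem \ref{entropy}(ii) applies. However, $\Div\bar u\ne0$, while $M\g\le C_\theta\,\theta^{-\gamma/2}$. Thus \eqref{CE} cannot be replaced by \eqref{IE}, even if $M\g\le e^{\eps\gamma}$ for a fixed, arbitrarily small $\eps>0$.
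\end{example}

\begin{example}[For $n\ge3$, conditions (N.1) and (N.2) cannot both be dropped]
We adapt the Mikado flows of Daneri--Sz\'ekelyhidi \cite{DS}, using the vacuum to make them irrotational. Choose smooth $1$-periodic functions $\varphi,\chi,\zeta$ such that:
\begin{itemize}
\item $0\le\varphi\le1$, $\varphi\not\equiv0$, and $\varphi$ is supported in $(-\frac18,\frac18)+\mathbb Z$;
\item $\chi=1$ and $\zeta'=1$ on $[-\frac18,\frac18]$, and $\chi=0$ on $[\frac38,\frac58]$.
\end{itemize}
On $\Omega=(0,1)^n$, let
\begin{align*}
\rho\g&=\tfrac14(1+x_2)\varphi(\gamma x_2)\varphi(\gamma x_3)+\tfrac14\varphi(\gamma x_1)\varphi(\gamma x_3-\tfrac12),\\
u\g&=\nabla\Big(x_1+x_2-\gamma^{-1}\chi(\gamma x_3)\zeta(\gamma x_2)-\gamma^{-1}\chi(\gamma x_3-\tfrac12)\zeta(\gamma x_1)\Big).
\end{align*}
The two terms in $\rho\g$ have disjoint supports. The first is independent of $x_1$, and $u\g=\mathbf e_1$ on its support. The second is independent of $x_2$, and $u\g=\mathbf e_2$ on its support.

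With $h\g=0$, we obtain smooth, uniformly bounded, irrotational entropy solutions of \eqref{FE}. With the homentropic $h\g$, we obtain $e_1(\gamma)=e_g(\gamma)=0$ and $e_2(\gamma)=\nabla p\g\to0$, since $p\g\le2^{-\gamma}$. In both cases (B.1$'$), (B.2), and (B.3) hold, and
\[
\bar p=0,\qquad\bar m=\kappa\big((1+x_2)\mathbf e_1+\mathbf e_2\big)\quad\text{with a constant }\kappa>0 .
\]
Suppose that $\rho_*u_*=\bar m$ and $\Div(\rho_*u_*\otimes u_*)=0$. The second and first rows give $\Div u_*=0$ and $\Div((1+x_2)u_*)=0$. Hence $u_*\cdot\mathbf e_2=0$, which contradicts $\bar m_2>0$. So no solution has momentum $\bar m$ and pressure $\bar p$. In particular, Theorem \ref{twoA} fails for $n\ge3$.
\end{example}

\begin{example}[The vorticity condition]
Use polar coordinates $(r,\vartheta)$ in the $(x_{n-1},x_n)$-plane. Choose $0\not\equiv v\in C_c^\infty((0,\frac12))$ so small that $|v|\le1$ and
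\[
h(r)=1-\int_r^\infty v(s)^2s^{-1}\dd s\ge\tfrac12 .
\]
Let $u=v(r)\mathbf e_\vartheta$ if $n=2$, and $u=v(r)\mathbf e_\vartheta+\sqrt{4-2h-v^2}\,\mathbf e_1$ if $n\ge3$. Extend $(u,h)$ periodically from the unit square centered at $r=0$, and set $(u\g,h\g)(x)=(u,h)(\gamma x)$. Define $\rho\g$ by the homentropic relation.

Since $h'=v^2/r$, these are smooth solutions of \eqref{HE}, with $\rho\g\to1$ uniformly and $e_g(\gamma)=0$. But $p\g-h(\gamma\,\cdot)\to0$ uniformly, so the pressure does not converge strongly. Thus (B.3) cannot be dropped from Theorems \ref{main} and \ref{twoA}, nor (D) from Theorem \ref{twoB}. For $n\ge3$ we have $B\g\equiv2$ and $u_1\g\ge1$, so Theorem \ref{twoB} also fails for $n\ge3$.

The shear flows $\rho\g=1$, $u\g=(2+\sin\gamma x_2,0)$ show that the speed in Theorem \ref{twoB} need not converge when $B\g$ does not.
\end{example}

\begin{example}[Concentration under (A.2)]
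Proposition \ref{mach} makes no claim about the momentum equation. The reason is that (A.1)--(A.3) and (H) do not exclude concentration, so that Proposition 2.3 in the arXiv version of \cite{CHWX} needs an additional equi-integrability hypothesis.

Divide $(0,1)^2$ into $\gamma^2$ equal squares, $\gamma\in\mathbb N$, with centers $y^k$. Let $D_k$ be the disc about $y^k$ of radius $\ell=\gamma^{-(\gamma+3)/2}$. Take a smooth divergence-free field $v$, compactly supported in the unit disc, with $\int v\otimes v\dd x=I$. Set
\[
\rho\g=\gamma,\qquad u\g=\gamma^{\gamma/2}\sqrt{y^k_1}\;v\big((x-y^k)/\ell\big)\qquad\text{in }D_k,
\]
and $u\g=0$, $p\g=2-x_1$ elsewhere, with $p\g=(\rho\g)^\gamma$ throughout. Then $e_1(\gamma)=0$ and $M\g\le\|v\|_{L^\infty}$, and (H) holds. Both $\int|u\g|^2\dd x$ and $\int_{\cup D_k}p\g\dd x$ are $O(1/\gamma)$, so (A.2) and (A.3) hold. Moreover, $\int_{D_k}\rho\g u\g\otimes u\g\dd x=\gamma^{-2}y_1^kI$. Hence $T\g\to2I$ and $e_2(\gamma)\to0$ in distributions. Yet the limit $(\bar u,\bar p)=(0,2-x_1)$ does not solve \eqref{IE}.
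\end{example}

\end{document}
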